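\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.4in,vmargin=1.4in]{geometry}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\mathbf{w}}

\begin{document}

\title{Lie complexity and first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie complexity $L_\w(n)$ of a right-infinite word $\w$ counts the conjugacy classes of length $n$ that consist entirely of factors of $\w$. Bell and Shallit proved that $L_\w(n)\le p_\w(n)-p_\w(n-1)+1$, where $p_\w$ is the factor complexity, and that $L_\w$ is bounded when $p_\w$ grows at most linearly.

We prove both assertions by comparing first occurrences of factors. The argument uses neither linear algebra nor graphs, and it does not need the theorem of Cassaigne on which boundedness has so far rested. It also gives the explicit estimate $L_\w(n)<1+3p_\w(n)/(n+1)$.
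\end{abstract}

\keywords{Combinatorics on words, Lie complexity, linear factor complexity, first occurrences.}
\subjclass[2020]{68R15}

\maketitle

\tableofcontents

\section{Introduction}

Let $\w$ be a right-infinite word over a finite alphabet, and write $p_\w(n)$ for the number of its distinct factors of length $n$. To study the factors that occur with unbounded exponent, Bell and Shallit \cite{BS} introduced the \emph{Lie complexity} $L_\w(n)$. This is the number of conjugacy classes of words of length $n$ all of whose members are factors of $\w$. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BS}}]\label{thm:main1}
Every right-infinite word $\w$ over a finite alphabet satisfies
\begin{equation}\label{eq:main}
L_\w(n)\le p_\w(n)-p_\w(n-1)+1\qquad (n\ge 1).
\end{equation}
Moreover, if $p_\w(n)=O(n)$, then the function $L_\w$ is bounded.
\end{theorem}

The original proof of \eqref{eq:main} estimates the dimension of a space of commutators in an algebra attached to $\w$. De Luca and Fici \cite{DF} replaced the algebra by an analysis of out-degrees in the Rauzy graph. The shortest earlier proof we know is that of Li \cite{Li}: the Rauzy graph stays connected when one edge is deleted from each of the cycles formed by the classes, and a connected graph on $v$ vertices has at least $v-1$ edges.

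These three arguments all concern \eqref{eq:main}. To pass from there to the second assertion, one invokes the theorem of Cassaigne \cite{Cass} that $p_\w(n)=O(n)$ forces $p_\w(n)-p_\w(n-1)=O(1)$. That theorem is much harder than \eqref{eq:main}, and so it has carried most of the difficulty of Theorem \ref{thm:main1}.

Here we derive both assertions from one observation: in each class, the member that appears last in $\w$ is of a special kind, and factors of this kind are easy to count. This gives \eqref{eq:main} at once. Applied to the prefixes of the members, it gives the following estimate, which makes Cassaigne's theorem unnecessary.

\begin{theorem}\label{thm:main2}
Every right-infinite word $\w$ over a finite alphabet satisfies
$$L_\w(n)<1+\frac{3\,p_\w(n)}{n+1}\qquad (n\ge 1).$$
\end{theorem}

We have not seen this estimate stated before. Unlike Cassaigne's theorem, it needs information about $p_\w$ only at the length $n$ itself.

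Bell and Shallit used Theorem \ref{thm:main1} to show that a word of linear factor complexity has only finitely many primitive factors of unbounded exponent \cite[Theorem 1.2]{BS}. Our proof gives a quantitative form of this, which can also be read off from Li's bound on the extended Lie complexity \cite{Li}.

\begin{theorem}\label{thm:main3}
Let $\w$ be a right-infinite word over a finite alphabet. Up to conjugacy, there are at most $1+\liminf_{n\to\infty}p_\w(n)/n$ primitive words all of whose powers are factors of $\w$.
\end{theorem}

The ingredients have precedents. Go\v{c}, Schaeffer, and Shallit \cite[\S2]{GSS} extend first occurrences by one letter to the left, as we do in Lemma \ref{lem:count}, in order to count blocks of first occurrences. Li \cite{Li} considers the last conjugate to appear, as we do in Lemma \ref{lem:late}, in order to show that appending a letter to a finite word completes at most one class. Summing over all lengths is a device that Brlek and Li \cite{BL} used to count squares. Lemma \ref{lem:FW} is a weak form of the theorem of Fine and Wilf \cite{FW}. What we add is the way these are combined, and we prove each lemma in full.

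The paper is arranged as follows. We fix terminology in \S\ref{sec:Lie}, study first occurrences in \S\ref{sec:first}, and prove the three theorems in \S\ref{sec:proof}. An example and some remarks, on which the proofs do not depend, occupy \S\ref{sec:exam} and \S\ref{sec:Q}.

\section{Lie classes}\label{sec:Lie}

From now on we write $p$ and $L$ for $p_\w$ and $L_\w$. The empty word counts as a factor, so $p(0)=1$. Two words are \emph{conjugate} if one is a cyclic shift of the other. Following \cite{DF}, we call a conjugacy class of factors a \emph{Lie class} when every one of its members occurs in $\w$. Thus $L(n)$ is the number of Lie classes of length $n$.

Recall that a nonempty word is a power of a unique primitive word, its \emph{root}. Conjugate words have conjugate roots, and the roots of the members of a conjugacy class $C$ have length $\#C$ \cite[Chapter 1]{Lo}. A small class is therefore determined by a short prefix of any of its members.

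\begin{lemma}\label{lem:FW}
Let $x$ and $x'$ be words of length $n$ that are powers of $u$ and $v$, respectively, and let $|u|+|v|\le m\le n$. If $x$ and $x'$ have the same prefix $z$ of length $m$, then $x=x'$.
\end{lemma}

\begin{proof}
Since $v$ is a prefix of $z$ and $z$ is a prefix of $u^\omega$, the word $uv$ is a prefix of $u^\omega$. As $|uv|\le m$, it is a prefix of $z$. By symmetry so is $vu$, whence $uv=vu$. Therefore $xx'=x'x$, and so $x=x'$.
\end{proof}

\section{First occurrences}\label{sec:first}

For a factor $x$ of $\w$, let $f(x)\ge 0$ be the number of letters of $\w$ that precede the first occurrence of $x$. Call a factor $ay$, where $a$ is a letter, \emph{late} if
$$f(ay)\ge f(y).$$

\begin{lemma}\label{lem:count}
For $m\ge 1$, at most $p(m)-p(m-1)+1$ factors of length $m$ are late.
\end{lemma}

\begin{proof}
Let $y$ be any of the $p(m-1)-1$ factors of length $m-1$ that are not prefixes of $\w$, and let $a$ be the letter just before its first occurrence. Then $f(ay)<f(y)$. This gives $p(m-1)-1$ distinct factors of length $m$ that are not late.
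\end{proof}

\begin{lemma}\label{lem:late}
Let $1\le m\le n$. Every Lie class of length $n$ has a member whose prefix of length $m$ is late.
\end{lemma}

\begin{proof}
Choose a member whose length-$m$ prefix $ay$ has $f(ay)$ as large as possible. Moving its first letter to the end gives a member whose length-$m$ prefix $z$ begins with $y$. Hence $f(y)\le f(z)\le f(ay)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main1}, \ref{thm:main2}, and \ref{thm:main3}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Fix $n\ge 1$, and let $C$ range over the Lie classes of length $n$. These classes are disjoint, and each contains a late factor by Lemma \ref{lem:late} with $m=n$. So \eqref{eq:main} follows from Lemma \ref{lem:count}.

Now let $1\le m\le n$. By Lemma \ref{lem:FW}, members of different classes of size at most $m/2$ have different prefixes of length $m$. The same two lemmas therefore give
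\begin{equation}\label{eq:small}
\#\{C\colon 2\,\#C\le m\}\le p(m)-p(m-1)+1.
\end{equation}
Sum this over $m=1,\ldots,n$. A class $C$ is counted at least $n+1-2\,\#C$ times, and the right side telescopes. Since also $\sum_C\#C\le p(n)$, we get
$$(n+1)L(n)-2p(n)\le\sum_C\bigl(n+1-2\,\#C\bigr)\le p(n)+n-1.$$
Thus $L(n)<1+3p(n)/(n+1)$, which is bounded if $p(n)=O(n)$.
\end{proof}

The bound on primitive factors comes from the same intermediate inequality.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $u_1,\ldots,u_s$ be pairwise non-conjugate primitive words all of whose powers occur in $\w$. Given $m\ge 2\max_i|u_i|$, choose a common multiple $n\ge m$ of their lengths. The classes of the words $u_i^{n/|u_i|}$ are $s$ distinct Lie classes of length $n$, each of size at most $m/2$. By \eqref{eq:small}, we have $p(m)-p(m-1)\ge s-1$. This holds for all large $m$, so $\liminf_{m\to\infty}p(m)/m\ge s-1$.
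\end{proof}

\section{An example}\label{sec:exam}

The following words attain equality in \eqref{eq:main}. They also show that the order of magnitude $p(n)/n$ in Theorem \ref{thm:main2} is the right one.

\begin{example}\label{ex:blocks}
Fix $n,k\ge 1$, take distinct letters $a_1,\ldots,a_k$, and let
$$\w=a_1^na_2^n\cdots a_{k-1}^na_k^\omega.$$
For $1\le m\le n$, the factors of length $m$ are the $k$ words $a_i^m$ and the $(k-1)(m-1)$ words $a_i^ja_{i+1}^{m-j}$ with $0<j<m$. Hence $p(m)=(k-1)m+1$ for $0\le m\le n$. No word $a_{i+1}a_i$ occurs in $\w$, so the only Lie classes of length $n$ are the singletons $\{a_i^n\}$. Therefore
$$L(n)=k=p(n)-p(n-1)+1=1+\frac{p(n)-1}{n}.$$
\end{example}

\section{Concluding Remarks}\label{sec:Q}

We end by relating the proof to the graph-theoretic approach of \cite{Li}.

\begin{remark}
The Rauzy graph has the factors of length $m-1$ as vertices and those of length $m$ as edges. The edges listed in the proof of Lemma \ref{lem:count} form a spanning tree, and Lemma \ref{lem:late} picks out an edge of each cycle that lies outside this tree. So our proof of \eqref{eq:main} makes the same count as Li's, with an explicit choice of edges in place of the appeal to connectivity.
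\end{remark}

\begin{remark}\label{rem:two}
The constant $3$ can be lowered at the cost of more machinery. Li's bound on the extended Lie complexity \cite{Li} says the following. Up to conjugacy, at most $p(m)-p(m-1)+1$ primitive words $u$ with $|u|\le m$ have the property that every length-$m$ factor of $u^\omega$ occurs in $\w$. This allows us to replace $2\,\#C$ by $\#C$ in \eqref{eq:small}, and the same summation then gives
$$(n+1)L(n)\le 2p(n)+n-1.$$
Equality holds for every word when $n=1$, and for the Thue--Morse word when $n=2$.
\end{remark}

Let $c_n$ be the supremum of $n(L_\w(n)-1)/p_\w(n)$ over all right-infinite words over all finite alphabets. Example \ref{ex:blocks} and Remark \ref{rem:two} show that $1\le c_n\le 2$.

\begin{question}
What is the value of $\limsup_{n\to\infty}c_n$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BS} J. P. Bell and J. Shallit, Lie complexity of words, arXiv:2102.03821 (2021).

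\bibitem{BL} S. Brlek and S. Li, On the number of squares in a finite word, arXiv:2204.10204 (2022).

\bibitem{Cass} J. Cassaigne, Special factors of sequences with linear subword complexity, in \emph{Developments in Language Theory II}, World Scientific, 1996, pp.~25--34.

\bibitem{DF} A. De Luca and G. Fici, On the Lie complexity of Sturmian words, arXiv:2206.00995 (2022).

\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 109--114.

\bibitem{GSS} D. Go\v{c}, L. Schaeffer, and J. Shallit, Subword complexity and $k$-synchronization, arXiv:1206.5352 (2012).

\bibitem{Li} S. Li, A note on the Lie complexity and beyond, arXiv:2207.05859 (2022).

\bibitem{Lo} M. Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
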